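\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Additive bounds for the persistent homology of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

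\begin{abstract}
  Filter the space of maps from a closed Riemannian manifold to a simply
  connected finite complex by the Lipschitz constant.  If the domain is a
  circle, the finite bars in each degree are known to have bounded length.  For
  domains of higher dimension, the known bounds concern the logarithm of the
  Lipschitz constant.  We remove the logarithm for every closed surface, in
  every degree and each component, for all simply connected targets.  For
  example, a nullhomotopic $L$-Lipschitz map from a surface contracts through
  $(L+C)$-Lipschitz maps.  This fails in every higher dimension: there are
  nullhomotopic $L$-Lipschitz maps from a flat $3$-torus to a Riemannian sphere
  all of whose nullhomotopies reach Lipschitz constant $L+c\log\log L$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\Lip(X,Y)$ be the space of Lipschitz maps from $X$ to $Y$, with the uniform topology, and let $\Lip_L(X,Y)$ be the subspace of $L$-Lipschitz maps.  Gromov \cite{GrHED,GrQHT} asked how the topology of this subspace changes with $L$.  Block, Manin and Weinberger \cite{BMW} put the question in terms of the persistent homology $PH_*(\Lip(X,Y),\Lip)$.  A finite bar records a cycle of $L$-Lipschitz maps which bounds only after $L$ has been increased, and its length is the increase required.

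For simply connected $Y$ there are two kinds of answers.  When $X$ is a circle, the increase is \emph{additive}: the finite bars in degree $i$ have length $O(i+1)$.  This is the loop space theorem of \cite[Theorem 5.1]{BMW}, which builds on work of Gromov and of Nabutovsky and Rotman \cite{NR}.  When $\dim X>1$, the known bounds are at best \emph{multiplicative}.  Thus it is shown in \cite[\S7]{BMW} that passing from $L$ to $C(L+1)$ suffices if $Y$ is rationally $(\dim X)$-connected, if $Y$ is rationally an H-space, or if $Y$ has positive weights and the maps are nullhomotopic.  The earlier constructions of controlled homotopies in \cite{FW,CDMW,CMW,PCDF,scal,BGM} also lose at least a constant factor.

A multiplicative bound is unaffected by a bilipschitz change of metric, so one can begin its proof with simplicial approximation.  For an additive bound this step is already too expensive.  The authors of \cite{BMW} point out that loop spaces and nonpositively curved targets are the only cases in which they can control $\Lip$ itself rather than $\log\Lip$.

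\subsection{Main results}
We determine the dimensions in which the additive bound holds.  Throughout, $Y$ is a simply connected finite simplicial complex with any metric bilipschitz to a simplexwise linear one, for example a closed Riemannian manifold.  For a map $f$ from a closed connected surface $X$ to $Y$, put $\deg f=f_*[X]\in H_2(Y;\RR)$ if $X$ is oriented, and $\deg f=0$ if $X$ is not orientable.

\begin{thmA} \label{main:surf}
  Let $X$ be a closed connected Riemannian surface.  For every $d$ there is a
  constant $C=C(X,Y,d)$ with the following property.  Let $\cC$ be a path
  component of $\Lip(X,Y)$ and $(P,Q)$ a finite CW pair of dimension at most
  $d$.  Then every map $(P,Q)\to(\cC,\cC\cap\Lip_L(X,Y))$ is homotopic relative
  to $Q$ into $\Lip_{L'}(X,Y)$, where
  \[L'=\max\bigl\{L,\;C\lvert\deg\cC\rvert^{1/2}\bigr\}+C.\]
  In particular, for every $i$ the finite bars of $PH_i(\cC,\Lip)$ have bounded
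  length.
\end{thmA}

The last assertion follows, with any coefficients, by taking for $(P,Q)$ a complex which carries an $(i+1)$-chain and its boundary.  The bound is independent of $\cC$ for bars born after $C\lvert\deg\cC\rvert^{1/2}$, and hence for all bars if $\pi_2(Y)$ is finite or $X$ is not orientable.  Nothing is assumed about the rational homotopy type of $Y$.

One might expect the same in higher dimensions, at least for highly connected targets.  This is false.  Write $T^k=\RR^k/\ZZ^k$ for the flat torus.

\begin{thmA} \label{main:ex}
  For every $N\geq4$ there are a Riemannian metric on $S^N$ and a constant
  $c>0$ such that, for all large integers $L$, some nullhomotopic $L$-Lipschitz
  map $f_L:T^3\to S^N$ has no nullhomotopy through
  $(L+c\log\log L)$-Lipschitz maps.
\end{thmA}

Composing $f_L$ with a projection gives the same statement for $T^k$, $k>3$.  Together with the loop space theorem, we obtain:

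\begin{cor}
  Let $k\geq1$.  The finite bars of $PH_i(\cC,\Lip)$ have bounded length for
  every closed connected Riemannian $k$-manifold $X$, every $Y$, every
  component $\cC\subseteq\Lip(X,Y)$ and every $i$ if and only if $k\leq2$.
\end{cor}

\subsection{Open questions}
In two respects Theorem \ref{main:surf} is less precise than the loop space theorem.
\begin{question}
  Can the bound on the lengths of bars be taken linear in $i$?  Can it be taken
  independent of the component?
\end{question}
\noindent Our constants come from the shadowing principle of \cite{PCDF}, and we have no estimate of their growth in $i$.  The degree enters because we make room by simplifying the map on part of the surface, and the rest must then carry the degree.
\begin{question}
  How long can the bars born at $L$ be when $\dim X=3$ and $Y$ is
  $3$-connected?
\end{question}
\noindent We do not claim that the rate in Theorem \ref{main:ex} is optimal.

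\subsection{Outline of the paper}
In \S\ref{S:tools} we prove a local multiplicative bound.  In \S\ref{S:ops} we describe three operations on maps from a surface, and in \S\ref{S:bounded} we combine them to prove Theorem \ref{main:surf}.  The proof of Theorem \ref{main:ex}, in \S\ref{S:example}, is independent of the other sections.

\section{Tools from quantitative homotopy theory} \label{S:tools}

\subsection{Notation and conventions}
Until \S\ref{S:example}, $X$ is a closed connected Riemannian surface.  We write
\[\lvert df\rvert(x)=\limsup_{x'\to x}\frac{\dist(f(x),f(x'))}{\dist(x,x')},\]
so that $\Lip f=\sup\lvert df\rvert$.  A \emph{family} over a finite complex $P$ is a continuous map $F:P\times X\to Y$ whose slices $F_p$ have a common, possibly enormous, Lipschitz constant.  Since $Y$ is a Lipschitz neighborhood retract of a Euclidean space, continuous maps and homotopies can be approximated by families.

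Differential forms are flat in the sense of Whitney, so that they pull back along Lipschitz maps.  Fix a Sullivan minimal model $m_Y:\mathcal M_Y\to\Omega^*Y$ and a basis for its generators.  The generators of degree $2$ give a closed $2$-form $\omega$ with values in $H_2(Y;\RR)$ whose integral over a cycle is the class of that cycle.  We choose a Euclidean norm on $H_2(Y;\RR)$ for which $\lvert f^*\omega\rvert\leq\lvert df\rvert^2$.

We use the following case of Manin's shadowing principle \cite[Thm.~4--1]{PCDF}; see \cite[\S6]{scal} and \cite[\S6]{BMW} for the setting of flat forms.

\begin{thm} \label{shadow}
  Let $(B,A)$ be a finite simplicial pair with the standard simplexwise metric,
  and let $F:B\to Y$ be a Lipschitz map which is $c$-Lipschitz on the simplices
  of $A$.  Suppose that $F^*m_Y$ is homotopic relative to $A$ to a homomorphism
  $\mathcal M_Y\to\Omega^*B$ which sends each generator to a form of norm at
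  most $c$.  Then $F$ is homotopic relative to $A$ to a map whose Lipschitz
  constant is bounded in terms of $c$, $\dim B$ and $Y$.
\end{thm}

\subsection{A filling lemma}
The next lemma localizes the argument of \cite[Theorem 7.1]{BMW} and allows $\pi_2(Y)$ to be infinite.  The function $\tau$ marks the region in which we are willing to replace the map.

\begin{lem} \label{lem:fill}
  There is a constant $K=K(X,Y,d)\geq2$ with the following property.  Let $F$
  be a family over a complex $P$ of dimension at most $d$, let
  $\tau:P\times X\to[0,1]$ be continuous, and let $\Lambda\geq1$.  Suppose that
  for every $p\in P$:
  \begin{enumerate}[(i)]
  \item $\tau_p$ is $\Lambda$-Lipschitz;
  \item $\lvert dF_p\rvert\leq\Lambda$ on $\{0<\tau_p<1\}$;
  \item $\lvert\int_MF_p^*\omega\rvert\leq\Lambda^2\area M$ for each orientable
    component $M$ of $\{\tau_p>1/2\}$.
  \end{enumerate}
  Then $F$ is homotopic, relative to a neighborhood of $\{\tau=0\}$, to a
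  family $G$ with $\lvert dG_p\rvert\leq K\Lambda$ on $\{\tau_p>0\}$.
\end{lem}
\begin{proof}
  Implicit constants depend only on $X$, $Y$ and $d$.  First fix $p$.  The
  compact set $\{\tau_p=1\}$ meets finitely many components $M$ of
  $\{\tau_p>1/2\}$.  For each, choose a compactly supported smooth function
  $\zeta:M\to[0,1]$ which equals $1$ where $\tau_p=1$ and has integral at least
  $\frac12\area M$.  If $M$ is orientable, then by (ii) and (iii) the form
  $\zeta F_p^*\omega$ is cohomologous with compact supports to
  $c\,\zeta\,d\mathrm{vol}$, where $\lvert c\rvert\leq4\Lambda^2$.  Otherwise
  it is cohomologous to zero.  So there is a $1$-form $\alpha_p$, supported in
  $\{\tau_p>1/2\}$, with
  \begin{equation} \label{eq:slice}
    \lvert F_p^*\omega-d\alpha_p\rvert\leq5\Lambda^2\quad\text{on }\{\tau_p>0\}.
  \end{equation}

  Next, interpolate linearly between slices of $F$ over a fine triangulation of
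  $P$, blend the result with $F$ by a cutoff function of $\tau$, and retract to
  $Y$.  This gives a family $F'$, as close to $F$ as we like, which equals $F$
  on $\{\tau\leq1/20\}$, is jointly Lipschitz on $\{\tau\geq1/10\}$, and has
  $\lvert dF'_p\rvert=O(\Lambda)$ on $\{0<\tau_p<3/4\}$.  The common Lipschitz
  constant of its slices stays bounded as the triangulation is refined.

  For $q$ in a small neighborhood of $p$, integration along the short homotopy
  from $F_p$ to $F'_q$ gives $(F'_q)^*\omega-F_p^*\omega=d\beta_q$ on
  $\{\tau_p>1/4\}$.  The $\beta_q$ are the slices of one flat form, and we may
  assume $\lvert\beta_q\rvert\leq\Lambda$.  Let $\chi:X\to[0,1]$ be
  $6\Lambda$-Lipschitz, equal to $1$ where $\tau_p\geq1/2$ and to $0$ where
  $\tau_p\leq1/3$.  By \eqref{eq:slice}, on $\{\tau_q>0\}$ we have
  \[(F'_q)^*\omega-d(\alpha_p+\chi\beta_q)
    =(1-\chi)(F'_q)^*\omega+\chi(F_p^*\omega-d\alpha_p)-d\chi\wedge\beta_q
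    =O(\Lambda^2).\]
  A partition of unity on $P$ combines these into a $1$-form $\alpha$ on
  $P\times X$, supported in $\{\tau>1/4\}$, such that the restriction of
  $(F')^*\omega-d\alpha$ to each slice of $\{\tau>1/5\}$ is $O(\Lambda^2)$.

  Triangulate $X$ by triangles uniformly bilipschitz to an equilateral one of
  side $1/\Lambda$, and subdivide $P$, so that $\tau$ varies by less than
  $1/20$ on each product cell.  Let $B$ be the union of the closed cells
  contained in $\{\tau>1/5\}$, and $A$ its intersection with the other closed
  cells.  Then $\tau<1/4$ on $A$.  Define a homotopy $\Phi$ of $(F')^*m_Y|_B$,
  relative to $A$, by $(F')^*\omega-d(t\alpha)$ on generators of degree $2$,
  and inductively by $\Phi(v)=(F')^*m_Y(v)+\int_0^t\Phi(dv)$ on the others.

  Finally, subdivide $P$ much further, and give the product triangulation of
  $B$ the standard metric.  This rescales $X$ by $\Lambda$, up to a bounded
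  factor, and stretches $P$ as much as we please.  All components of the forms
  $\Phi(v)|_{t=1}$ which involve a $P$-direction become small.  Because
  $\dim X=2$, the only other components occur in degree $2$, and we have
  bounded those.  Likewise $F'$ becomes $O(1)$-Lipschitz on the simplices of
  $A$.  Apply Theorem \ref{shadow} on $B$ and keep $F'$ elsewhere.
\end{proof}

\section{Operations on maps from a surface} \label{S:ops}

\subsection{Informal explanation}
To use Lemma \ref{lem:fill} on an $L$-Lipschitz map, we need a region along whose boundary the derivative is below $L/K$.  We must create it by precomposing with maps that stretch by at most $1+O(1/L)$.

A disc of radius $O(1/L)$ can be made into such a region by magnifying it.  To get a larger one, take a regular polygon with many sides, and project each point inside it to the nearest side.  This is locally $1$-Lipschitz, except for jumps across the spokes from the center to the corners.  The spokes are almost perpendicular to the sides, so the derivative along them is small, and Lemma \ref{lem:fill} can repair the jumps.  Only the corners need magnifying, and their number stays fixed while the polygon grows from a point to a definite size.

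We call this opening a hole.  It concentrates the degree carried by the polygon near the spokes, which may violate condition (iii) of the lemma.  We therefore open several holes at once, with degrees that nearly cancel, and move degree between them in small bubbles.

\subsection{Magnifying discs}
\begin{lem} \label{lem:mag}
  Fix $N$, $C$ and $0<\lambda<1$, and let $L$ be large.  Suppose that we are
  given $N$ open discs in $X$ depending on a parameter $p$, with continuous
  radii at most $C/L$, and with centers which are continuous wherever the radii
  are positive.  Then there is a continuous family of bilipschitz
  homeomorphisms $\kappa_p:X\to X$, equal to the identity when all the radii
  vanish, such that
  \[\lvert d\kappa_p\rvert\leq1+O(1/L),\qquad\dist(x,\kappa_p(x))=O(1/L),\]
  and $\lvert d\kappa_p\rvert\leq\lambda$ on the preimages of the discs.
\end{lem}
\begin{proof}
  Fix a small $r_1=r_1(X)$.  For one disc of radius $R$, use geodesic polar
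  coordinates, and change the radial coordinate by the piecewise linear
  function which takes $0,4R/\lambda,r_1$ to $0,R,r_1$ and is the identity
  beyond $r_1$.  The radial derivative is at most $1+O(R/\lambda)$.  The
  tangential derivative is at most $1$, since points move inward.  On the
  preimage of the disc both are at most $\lambda/2$, and the inverse map is
  $O(1/\lambda)$-Lipschitz.

  In general take $\kappa=\kappa_1\circ\cdots\circ\kappa_N$, where $\kappa_j$
  is this map for a disc containing the preimage of the $j$th given disc under
  $\kappa_1\circ\cdots\circ\kappa_{j-1}$.  We center it at the preimage of the
  given center, and take its radius to be a fixed multiple of the given radius.
\end{proof}

\subsection{Opening a hole}
To absorb the curvature of $X$ we give the polygon circular sides.  Fix $0<\epsi<1/10$, and divide $\CC$ into $n$ equal sectors, the first being $\lvert\arg z\rvert\leq\pi/n$.  Near the origin write $z=1-re^{-i\theta}$.  By the law of sines, the first sector is given there by
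\[\lvert\theta\rvert\leq b(r)=\arcsin\Bigl(\frac{\sin(\pi/n)}{r}\Bigr)-\frac\pi n.\]
We have $b(1)=0$, and we choose $n$ so large that $-\epsi/4\leq b'<0$ on $[1/2,1]$.

For $0\leq\rho\leq1/4$, let $H_\rho$ be the union of the set $\{1-\rho\leq r\leq1,\ \lvert\theta\rvert\leq b(r)\}$ and its rotations into the other sectors.  This is a curvilinear $n$-gon lying between the discs of radii $\rho$ and $2\rho$ about the origin.  Its \emph{spokes} are the segments from the origin to its corners.  Off the spokes, define $\pi_\rho$ to be the identity outside $H_\rho$, and inside each sector of $H_\rho$ by
\[\pi_\rho(r,\theta)=\bigl(1-\rho,\ \sign(\theta)\min\{\lvert\theta\rvert,\ \ell(r)_+\}\bigr),
  \qquad\ell(r)=b(1-\rho)-\epsi(r-1+\rho).\]
We call the part $\lvert\theta\rvert\leq\ell(r)$ of such a sector a \emph{tooth}.  The bases of the teeth make up $\partial H_\rho$, and $\pi_\rho$ is continuous across them.  On a tooth,
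\begin{equation} \label{eq:tooth}
  \lvert d\pi_\rho\rvert(z)\leq\frac{1-\rho}{r}\leq e^{-(r-1+\rho)}=e^{-\lvert\pi_\rho(z)-z\rvert}.
\end{equation}
On the rest of $H_\rho$, off the spokes, $\lvert d\pi_\rho\rvert\leq\epsi$.

Let $D(z)$ be the distance from $z$ to the union of the spokes and the disc $\lvert z\rvert\leq\rho/4$.  We claim that
\begin{equation} \label{eq:corner}
  \dist(z,\text{corners})\leq C_\epsi D(z)\quad\text{if $z$ lies in a tooth or outside $H_\rho$.}
\end{equation}
For a point of a tooth put $g=b(1-\rho)-\lvert\theta\rvert\geq\epsi(r-1+\rho)$.  The point is within $g+g/\epsi$ of a corner.  On the other hand $b(r)-\lvert\theta\rvert\geq\frac34g$, and this Lipschitz function vanishes on the sides of the sector, so the distance to the spokes is at least a constant times $g$.  Since $b(1-\rho)\leq\epsi\rho/4$, we also have $\lvert z\rvert\geq3\rho/4$, so the distance to the central disc is at least $\rho/2$.  This proves the claim for teeth.  It follows for points outside $H_\rho$, because a segment realizing $D(z)$ then crosses the base of a tooth.

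For a small $\delta>0$ set
\[\ph(z)=z+\min\{1,2D(z)/\delta\}\,(\pi_\rho(z)-z),\qquad\tau(z)=\min\{1,(2-D(z)/\delta)_+\},\]
with $\ph(z)=z$ on the spokes.  These are continuous in $(\rho,z)$ and Lipschitz in $z$, uniformly in $\rho$.  The map $\ph$ is the identity outside $H_\rho$, and everywhere if $\rho=0$.

Now we transplant this model.  Let $\tilde X$ be $X$ if $X$ is oriented, and its orientation cover otherwise.  In both cases $\tilde X$ is connected and $\deg f=\int_{\tilde X}f^*\omega$.  Partition $\tilde X$ into finitely many small triangles $h_j(A_j)$, where $A_j$ lies in the unit disc and $h_j:\{\lvert z\rvert<3\}\to\tilde X$ is an oriented isothermal chart which projects injectively to $X$.  By making the charts small, we arrange that each $\log\lvert dh_j\rvert$ is $\frac12$-Lipschitz.  For $x=h_j(a)$ with $a\in A_j$, the \emph{hole of size $\rho$ at $x$} is the pair $(\ph,\tau)$, carried to $X$ by the chart $z\mapsto h_j(a+z)$ and extended by the identity and by zero.  For $f:X\to Y$, let $q_f(x,\rho)$ be the integral of $f^*\omega$ over $H_\rho$ in this chart.

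A \emph{weight} is a function $w:X\to[0,1]$ which is $\frac12$-Lipschitz in each chart $h_j$.  Weights will record where a map has already been improved.

\begin{lem} \label{lem:hole}
  Suppose $\lvert df\rvert\leq Le^{-w}$ for a weight $w$, and consider the hole
  of size $\rho$ at $x$.
  \begin{enumerate}[(i)]
  \item Outside $\{D\leq\delta/2\}$ we have
    $\lvert d(f\circ\ph)\rvert\leq Le^{-w}$.
  \item On $\{\delta/2<D\leq2\delta\}$ we have
    $\lvert d(f\circ\ph)\rvert\leq2\epsi L$, except within $2C_\epsi\delta$ of
    the corners.
  \item The set $M=\{\tau>1/2\}$ is connected, contains the chart disc of
    radius $\rho/4+\delta$, and satisfies
    $\int_M(f\circ\ph)^*\omega=q_f(x,\rho)+O_\epsi(\delta^2L^2)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Between $z$ and $\pi_\rho(z)$, each of $\lvert dh_j\rvert$ and $e^{-w}$
  changes by a factor of at most $e^{\lvert\pi_\rho(z)-z\rvert/2}$.  So on the
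  teeth, (i) follows from \eqref{eq:tooth}.  Elsewhere in
  $H_\rho\cap\{D>\delta/2\}$ the derivative is at most
  $e^{1/2}\epsi L\leq2\epsi L\leq Le^{-w}$.  This proves (i) and, with
  \eqref{eq:corner}, also (ii).

  By Stokes' theorem, the integral of $(f\circ\ph)^*\omega$ over $H_\rho$ is
  $q_f(x,\rho)$.  On $H_\rho\setminus M$ this form vanishes, since $\ph$ has
  rank at most one there.  By \eqref{eq:corner}, $M\setminus H_\rho$ has area
  $O_\epsi(\delta^2)$.  The rest of (iii) holds because $M=\{D<3\delta/2\}$.
\end{proof}

\subsection{Moving degree}
We call the integral of $f^*\omega$ over an oriented region its \emph{charge}.  In the next lemma, discs centered at points of $\tilde X$ are regarded as oriented discs in $X$.

\begin{lem} \label{lem:move}
  Let $g$ be a family over a contractible finite complex $U$, let
  $\beta\in\pi_2(Y)$, and let $L$ be large.  Let $E_0,E_1\subset X$ be disjoint
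  closed discs of radius $1/L$, centered at $x_0,x_1\in\tilde X$.  Then there
  are a deformation $g^T$ of $g=g^0$, which is a family over $U\times I$ for
  every compact interval $I\subset\RR$, and a closed disc $E$ of radius $1/L$
  moving continuously with $T\in\RR$, such that:
  \begin{enumerate}[(i)]
  \item $g_u^T$ is obtained from $g_u$ by modifications inside $E_0$ and $E_1$
    which change their charges by $-T\beta+O(1)$ and $T\beta+O(1)$, followed by
    a modification inside $E$ which changes its charge by $O(1)$.
  \item If $E$ misses $E_0\cup E_1$ and $\lvert dg_u\rvert\leq L'$ on $E$,
    where $L'\geq L$, then $\lvert dg_u^T\rvert=O(L')$ on $E$.
  \end{enumerate}
  The implicit constants depend only on $X$, $Y$, $\beta$ and $\dim U$.
\end{lem}
\begin{proof}
  Given a map $f:X\to Y$, a framed point $x$ and a sphere $\sigma$ based at
  $f(x)$, define $f\#_x\sigma$ by changing $f$ on the disc of radius $1/L$
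  about $x$.  The concentric disc of half the radius is mapped by $\sigma$.
  The remaining annulus is stretched radially over the whole disc and then
  mapped by $f$.

  For any continuous $y:U\times[0,1]\to Y$ there is a continuous family of
  $O(1)$-Lipschitz spheres in the class $\beta$ with base points $y(u,s)$.
  Indeed, some family exists because $U\times[0,1]$ is contractible.  We may
  make its members constant on the hemisphere around the base point.  Then we
  apply Lemma \ref{lem:fill} to $S^2$, with $\tau$ rising from $0$ to $1$
  within that hemisphere.

  Choose a framed path $\gamma$ from $x_0$ to $x_1$ in $\tilde X$.  Let $g'_u$
  be $g_u$ with a sphere of class $-\beta$ inserted at $x_0$, and choose
  spheres $\sigma_{u,s}$ as above, based at $g'_u(\gamma(s))$.  For each $u$,
  the maps $g_u$ and $g'_u\#_{x_0}\sigma_{u,0}$ are homotopic relative to the
  complement of $E_0$.  Since $U$ is contractible, the homotopy can be chosen
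  continuously in $u$.  Perform it for $0\leq T\leq\frac12$, while $E$ travels
  from $E_1$ to $E_0$.  For $\frac12\leq T\leq1$, run through the maps
  $g'_u\#_{\gamma(s)}\sigma_{u,s}$, with $E$ centered at $\gamma(s)$.  The
  resulting family $g^1$ equals $g$ outside $E_0\cup E_1$.  Repeat the
  construction starting from $g^1$, and so on.  For negative $T$, use $-\beta$.
\end{proof}

\section{Bounded length bars} \label{S:bounded}

The main step is to improve a family on a disc of definite size, at an additive cost everywhere else.

\begin{prop} \label{prop:point}
  For every $k\geq0$ there are $r_0>0$ and $C$, depending only on $X$, $Y$ and
  $k$, with the following property.  Let $f$ be a family over $S^k$ of maps in
  a component $\cC$, let $L\geq C(1+\lvert\deg\cC\rvert^{1/2})$, and suppose
  that $\lvert df_p\rvert\leq Le^{-w}$ for a weight $w$.  Then for every
  $x_0\in X$, there is a homotopy of $f$ through families satisfying
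  $\lvert df_p\rvert\leq(L+C)e^{-w}$ to one which also satisfies
  $\lvert df_p\rvert\leq L/3$ on $B(x_0,2r_0)$.
\end{prop}
\begin{proof}
  Put $\epsi=1/(10K)$, where $K=K(X,Y,k+1)$ comes from Lemma \ref{lem:fill}.
  We will choose, in this order, a large integer $m$, a small $\rho_0>0$, a
  large $C_1$, a small $\lambda>0$, and $C$.  All holes use $\delta=C_1/L$.
  The homotopy will be a family over $P=S^k\times[-1,\rho_0]$, whose points we
  write as $(p,t)$.

  \subsubsection*{Step 1: holes with small total charge}
  Let $g\in\cC$ be $L$-Lipschitz.  Choose $x=h_j(a)\in\tilde X$ at random, with
  $a$ uniformly distributed in the disjoint union of the $A_j$.  A point of
  $\tilde X$ lies in the copy of $H_\rho$ at $x$ with probability exactly
  $\area H_\rho/\sum_j\area A_j$, unless it is within $O(\rho)$ of an edge of
  the partition.  In that case the probability is still $O(\rho^2)$.  Therefore
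  \[\lvert\mathbb E\,q_g(x,\rho)\rvert=O\bigl(\rho^2\lvert\deg\cC\rvert+\rho^3L^2\bigr).\]
  Moreover $q_g(x,0)=0$ and $\lvert\partial_\rho q_g(x,\rho)\rvert=O(\rho L^2)$.
  For independent samples $x_1,\ldots,x_m$, the sum of the derivatives
  $\partial_\rho q_g(x_i,\rho)$ thus has standard deviation
  $O(\sqrt m\rho L^2)$.  Integrate in $\rho$ and apply Markov's inequality.  For
  a given $R\leq2\rho_0$ we obtain, with probability at least $1/2$,
  \begin{equation} \label{eq:sample}
    \sup_{\rho\leq R}\Bigl\lvert\sum_{i=1}^mq_g(x_i,\rho)\Bigr\rvert
    \leq C'mR^2L^2\Bigl(m^{-1/2}+\rho_0+\frac{\lvert\deg\cC\rvert}{L^2}\Bigr),
  \end{equation}
  where $C'$ depends only on $X$ and $\epsi$.

  \subsubsection*{Step 2: opening the holes}
  Take a maximal $\nu$-separated set of points $(p_a,t_a)$ in
  $S^k\times[1/L,\rho_0]$, and let $U_a\subset P$ be the open balls of radius
  $\nu$ about them.  We take $\nu<1/(10L)$ so small that
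  $\lvert q_{f_p}-q_{f_{p_a}}\rvert\leq1$ whenever $(p,t)\in2U_a$; this is
  possible by Stokes' theorem.  Each ball $4U_a$ meets a number of others which
  is bounded in terms of $k$.  So the balls $4U_a$ can be divided into
  boundedly many collections of disjoint ones.

  For each $a$ in turn, choose $m$ points of $\tilde X$ satisfying
  \eqref{eq:sample} for $g=f_{p_a}$ and $R=2t_a$.  We require the chart discs
  of radius $3\rho_0$ about these points to be disjoint in $X$ from each other,
  from the one about a fixed lift of $x_0$, and from those already chosen for
  balls $4U_{a'}$ meeting $4U_a$.  This fails with probability
  $O(m^2\rho_0^2)$, so the choice is possible if $\rho_0$ is small.

  Choose cutoff functions $\chi_a$, equal to $1$ on $U_a$ and supported in
  $2U_a$, and $\chi'_a$, equal to $1$ on $2U_a$ and supported in $3U_a$.  At
  the parameter $(p,t)$, open a hole of size $\chi_at$ at each of the $m$
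  points belonging to $a$, and multiply its function $\tau$ by $\chi'_a$.  Also
  open a \emph{main hole} of size $t_+$ at the lift of $x_0$, and multiply its
  function $\tau$ by a cutoff which is $0$ for $t\leq-1/2$ and $1$ for
  $t\geq0$.  Call a hole \emph{active} where its multiplier is positive, and
  \emph{complete} where it is $1$.  Incomplete holes have size zero.  For large
  $L$ the active holes are disjoint, so they combine to a map $\ph$ and a
  function $\tau$.  Set $F_{p,t}=f_p\circ\ph$.

  For a hole $h$ of size $\rho$ at $x$ write $q_h=q_{f_p}(x,\rho)$, and let
  $\bar q=\sum_hq_h$.  These are continuous functions on $P$.  Write $M_h$ for
  the part of $\{\tau>1/2\}$ belonging to $h$.  By Lemma \ref{lem:hole}(iii),
  $\area M_h\geq c_X\rho^2$ for a complete hole.  The main hole contributes
  $O(t_+^2L^2)$ to $\bar q$, and $t/2\leq t_a\leq2t$ on $2U_a$.  Hence by
  \eqref{eq:sample}, if $m$ and $C$ are large and $\rho_0$ is small, then
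  \begin{equation} \label{eq:total}
    \lvert\bar q\rvert\leq m\,c_X\epsi^2t_+^2L^2+O(1).
  \end{equation}

  \subsubsection*{Step 3: redistributing the charge}
  Choose continuous $\psi_a\geq0$, supported in $U_a$, with $\sum_a\psi_a\leq1$
  and with equality when $t\geq1/L$.  From each hole $h$ belonging to $a$ we
  move the charge
  \[T_h=q_h-\psi_a\bar q/m\]
  to the main hole.  To do this, expand $T_h$ in a fixed basis of $H_2(Y;\RR)$
  consisting of elements of $\pi_2(Y)$.  For each $h$ and each basis element in
  turn, apply Lemma \ref{lem:move} to the current family over the closure of
  $2U_a$, with $E_0$ and $E_1$ at the centers of the two holes, and substitute
  the coordinate of $T_h$ for $T$.  Since $T_h$ is supported in $2U_a$, the
  result is again a family over $P$.  Call the final family $F'$.

  At any parameter at most $N$ of these transfers take place, where $N$ depends
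  only on $m$, $k$ and $Y$.  Choose $C_1$ so large that $\tau$ is
  $\epsi L$-Lipschitz on slices, and that a distance of $(2N+2)/L$ in $X$ is
  less than $\delta/2$ in every chart.  The discs $E_0,E_1$, and the points at
  which $\lvert dF\rvert>L$, lie in the sets $\{D\leq\delta/2\}$ of complete
  holes.  By Lemma \ref{lem:move}(ii), each transfer enlarges the set on which
  we have no bound $O(L)$ by a distance of at most $2/L$.  This set therefore
  stays inside $\{\tau=1\}$.  So on each slice of $\{\tau<1\}$ we have
  $\lvert dF'\rvert=O(L)$, and $F'=F$ there outside at most $N$ moving discs.

  A moving disc changes the charge of $M_h$ by $O(1)$, for each complete hole
  $h$.  This follows from Lemma \ref{lem:move}(i) if the disc misses
  $\partial M_h$, and from the bound $O(L)$ otherwise.  By Lemma
  \ref{lem:hole}(iii), the charge of $M_h$ is now $\psi_a\bar q/m+O(1)$ if $h$
  belongs to $a$.  For the main hole it is $(1-\sum_a\psi_a)\bar q+O(1)$, which
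  is $O(1)$ by \eqref{eq:total}.  Where $\psi_a>0$ the holes belonging to $a$
  have size $t$.  Thus \eqref{eq:total} gives, for every complete hole,
  \begin{equation} \label{eq:charge}
    \Bigl\lvert\int_{M_h}(F'_{p,t})^*\omega\Bigr\rvert\leq\epsi^2L^2\area M_h+O(1).
  \end{equation}

  \subsubsection*{Step 4: magnifying and filling}
  Apply Lemma \ref{lem:mag} to discs of radius $O(1/L)$ which cover the moving
  discs, the chart discs of radius $2\delta$ about the centers of the active
  holes, and the exceptional discs of Lemma \ref{lem:hole}(ii).  We let the
  radii of those belonging to $a$ decrease to zero in $4U_a\setminus3U_a$, and
  the radii for the main hole decrease to zero as $t$ goes from $-1/2$ to $-1$.
  By the division of the balls $4U_a$ into collections, these form a bounded
  number of discs depending on the parameter.  Put $F''=F'\circ\kappa$,
  $\tau''=\tau\circ\kappa$ and $\Lambda=3\epsi L$.

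  The constants in Step 3 do not depend on $\lambda$.  So for small $\lambda$
  we have $\lvert dF''\rvert\leq\epsi L$ on the preimages of the discs,
  wherever $\tau''<1$.  For large $L$, Lemma \ref{lem:hole}(ii) now gives
  hypothesis (ii) of Lemma \ref{lem:fill}, and (i) holds by the choice of
  $C_1$.  Hypothesis (iii) follows from (ii) for incomplete holes.  For a
  complete hole, the corresponding component is $\kappa^{-1}(M_h)$, and it has
  the same charge as $M_h$.  Its area is at least $\frac12\area M_h$.  It is
  also at least a constant times $\delta^2/\lambda^2$, since the center has
  been magnified.  For small $\lambda$ the latter bound absorbs the term $O(1)$
  in \eqref{eq:charge}, and (iii) follows.

  Let $G$ be the family provided by Lemma \ref{lem:fill}.  Where $\tau''>0$ we
  have
  \[\lvert dG\rvert\leq K\Lambda\leq L/3\leq Le^{-w}.\]
  Where $\tau''=0$, either $\lvert dG\rvert\leq\epsi L$, or Lemma
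  \ref{lem:hole}(i) gives
  \[\lvert dG\rvert\leq(1+O(1/L))\,Le^{-w\circ\kappa}\leq(L+C)e^{-w}.\]
  At $t=-1$ we have $G=f$.  At $t=\rho_0$ the main hole has size $\rho_0$, so
  $\tau''=1$ on $B(x_0,2r_0)$ when $r_0$ is a small multiple of $\rho_0$.
\end{proof}

\begin{cor} \label{cor:shrink}
  For every $k$ there is a $C=C(X,Y,k)$ such that every map
  $S^k\to\cC\cap\Lip_L(X,Y)$ is homotopic in $\Lip_{L+C}(X,Y)$ to a map into
  $\Lip_{L_0}(X,Y)$, where $L_0=C(1+\lvert\deg\cC\rvert^{1/2})$.
\end{cor}
\begin{proof}
  Suppose $L>L_0$.  Cover $X$ by balls $B(x_j,r_0)$, $1\leq j\leq l$.  For a
  small fixed $\eta>0$, the functions
  \[w_0=0,\qquad w_j=\max\{w_{j-1},\ \eta(2r_0-\dist(\cdot,x_j))\}\]
  are weights.  Apply Proposition \ref{prop:point} successively at each $x_j$
  with the weight $w_{j-1}$.  Since $w_j=w_{j-1}$ outside $B(x_j,2r_0)$, after
  $j$ steps the family satisfies $\lvert df_p\rvert\leq(L+jC')e^{-w_j}$, where
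  $C'$ is the constant of the proposition.  As $w_l\geq\eta r_0$, we have
  reached Lipschitz constant $(L+lC')e^{-\eta r_0}\leq Le^{-\eta r_0/2}$
  without exceeding $L+lC'$.  Repeat from this lower level until the Lipschitz
  constant is at most $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:surf}]
  As in \cite{BMW}, we work one cell at a time.  Take $C$ and $L_0$ from
  Corollary \ref{cor:shrink}, valid for all $k<d$ and large enough that
  $L_0\geq1$ and $\lvert\deg\cC\rvert\leq L_0^2\area X$.  Vertices outside $Q$
  can be moved into $\Lip_{KL_0}(X,Y)$ by Lemma \ref{lem:fill} with $\tau=1$.

  Now consider a cell whose boundary maps into $\Lip_{L_1}(X,Y)$.  Deform it
  relative to its boundary by inserting the homotopy of Corollary
  \ref{cor:shrink} in an outer collar, a stationary homotopy in a second
  collar, and the reverse homotopy further inside.  After an approximation it
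  is a family.  Apply Lemma \ref{lem:fill} with $\Lambda=L_0$ and a function
  $\tau$ which depends only on the parameter, vanishes on the outer collar, and
  rises to $1$ across the second.  The cell then maps into $\Lip_{L_2}(X,Y)$,
  where $L_2=\max\{L_1+C,KL_0\}$.  By induction on skeleta, using the homotopy
  extension property, we deform all of $P$ to maps with Lipschitz constant at
  most $\max\{L,KL_0\}+dC$.
\end{proof}

\section{Bars of unbounded length in dimension three} \label{S:example}

\subsection{Construction}
Embed a tube $T^3\times\{z\in\RR^{N-3}:\lvert z\rvert\leq6\}$ in $S^N$.  Choose a Riemannian metric on $S^N$ which on the tube has the form
\[a(\lvert z\rvert)^2d\theta^2+16\,dz^2,\qquad\theta\in T^3,\]
where $1\leq a\leq2$, $a=1$ near $0$, and $a=2$ on $[1,6]$.  The map $f_L(x)=(Lx,0)$ is $L$-Lipschitz, and it is nullhomotopic because $N>3$.

Let $s$ be an integer with $3\leq s\leq c_0\log\log L$, where $c_0$ is a small absolute constant and $L$ is large.  Given a smooth $(L+s-1)$-Lipschitz map $f:T^3\to S^N$, define its \emph{height} to be $h=\min\{\lvert z\circ f\rvert,5\}$, with $h=5$ where $f$ leaves the tube.  This function is $L/2$-Lipschitz.  On the open set $G=\{h<5\}$ define
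\[u(x)=(L+s)x-\theta(f(x))\in T^3.\]
Since $\theta\circ f$ has derivative at most $(L+s-1)/a(h)$, every tangent vector $\xi$ satisfies
\begin{equation} \label{eq:mono}
  \langle du(\xi),\xi\rangle\geq\lvert\xi\rvert^2\ \text{ on }G,\qquad
  \langle du(\xi),\xi\rangle\geq\tfrac L2\lvert\xi\rvert^2\ \text{ on }\{1\leq h<5\}.
\end{equation}
So $u$ is locally a monotone map.  The passage from Lipschitz maps to monotone maps, and the interior bounds for monotone maps used below, are classical; see \cite{AA}.

\subsection{Informal explanation}
For $f_L$ we have $h=0$ and $u(x)=sx$, so the total increase of $u$ is only of order $s$.  By \eqref{eq:mono}, each point of height $2$ uses up a definite amount of it.  We cannot count such points directly, since $u$ is not defined everywhere and need not lift to $\RR^3$.  Instead we start from a $2$-torus of small height and sweep across $T^3$ by level surfaces of the normal component of $u$.  On each surface the other two components form a monotone map of the plane, so the high points are few and can be cut out.  What remains is connected, and we use it to find a new $2$-torus, lower than the first.

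Call a coordinate circle or $2$-torus contained in $G$ \emph{standard} if $u-sx$ lifts on it to an $\RR^3$-valued function.  For $b\leq5$, we say that $f$ has property $\mathrm P(b,A)$ if, for one of the three coordinate directions:
\begin{enumerate}[(a)]
\item some standard $2$-torus normal to this direction lies in $\{h<b\}$, and the normal component of the lift of $u-sx$ has oscillation at most $A$ on it;
\item the circles in this direction which are standard and lie in $\{h<b\}$ fill more than half of the volume of $T^3$.
\end{enumerate}

\begin{prop} \label{prop:improve}
  There is a positive integer $C_0$, independent of $f$, $s$ and $L$, such that
  $\mathrm P(4,C_0s+1)$ implies $\mathrm P(3,C_0s)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main:ex}, assuming the proposition]
  Suppose that $f_L$ contracts through $(L+s-2)$-Lipschitz maps.  We may assume
  that the final constant lies outside the tube.  Embed $S^N$ isometrically in
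  a Euclidean space, mollify the maps at a very small scale, and project back.
  This gives a finite sequence of smooth $(L+s-1)$-Lipschitz maps from $f_L$ to
  the constant map, with consecutive terms at uniform distance less than
  $1/10$.

  The map $f_L$ has property $\mathrm P(3,C_0s)$.  If one term has this
  property, then the next has $\mathrm P(4,C_0s+1)$, with the same torus and
  circles, and so has $\mathrm P(3,C_0s)$ as well.  But the last term has $h=5$
  everywhere.  Taking $s=\lfloor c_0\log\log L\rfloor$ proves the theorem with
  $c=c_0/2$.
\end{proof}

\subsection{Sweeping by level surfaces}
In the rest of the section, implicit constants are absolute.  We first note that
\begin{equation} \label{eq:tangent}
  \text{on a standard $2$-torus, the tangential components of $u-sx$ have oscillation $O(s)$.}
\end{equation}
Indeed, the tangential part of $u$ lifts to a monotone map $w:\RR^2\to\RR^2$ with $w(y+n)=w(y)+sn$ for $n\in\ZZ^2$.  Normalize $w(0)=0$.  For $y\in[-\frac12,\frac12]^2$ and $n=(\pm1,\pm1)$, monotonicity gives $\langle w(y),n-y\rangle\leq\langle sn,n-y\rangle\leq3s$.  Choosing the signs to match those of $w(y)$ gives $\lvert w(y)\rvert\leq6s$.

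Assume $\mathrm P(4,A)$, where $A=C_0s+1$, and put $J=A+s+1$.  Use coordinates $x=(t,y)$, $y=(y_1,y_2)$, in which the torus in (a) is $\{t=0\}$.  Lift $u$ to an $\RR^3$-valued function $(u_0,w)$ on the plane $\{t=0\}\subset\RR^3$, and continue it along each ray $\{t\geq0\}\times\{y\}$ for as long as the ray stays in $G$.  The lift is smooth on a relatively open subset of the half-space.  After subtracting a constant,
\begin{equation} \label{eq:start}
  0\leq u_0(0,y)\leq A,\qquad w(0,y)=sy+O(s).
\end{equation}

For $v\geq0$, let $t(v,y)$ be the first $t\geq0$ at which $u_0(t,y)\geq v$, if the continuation gets that far, and put $p(v,y)=(t(v,y),y)$.  Since $\partial_tu_0\geq1$, we have $t(v,y)\leq v$.  For an integer $j$, call $y$ \emph{$j$-good} if the points $p(0,y),\ldots,p(j,y)$ exist and have height less than $2$.  This depends only on the image of $y$ in $T^2$, and every $y$ is $(-1)$-good.

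Where $h\geq1$ we have $\lvert\partial_th\rvert\leq L/2\leq\partial_tu_0$.  So along a ray starting from a point of height less than $2$, the height stays below $3$ while $u_0$ increases by $1$.  It follows that $p(j,y)$ exists whenever $y$ is $(j-1)$-good, and that
\begin{equation} \label{eq:low}
  h(t,y)<3\quad\text{for $0\leq t\leq t(J,y)$, if $y$ is $J$-good.}
\end{equation}

\begin{lem} \label{lem:count}
  Let $0\leq j\leq J$ and $0<r\leq1$.  Let $Z\subset T^2$ be a $2/L$-separated
  set of points which are not $j$-good, and suppose that all points within
  distance $r$ of $Z$ are $(j-1)$-good.  Then $\lvert Z\rvert=O(J^4r^{-4})$.
\end{lem}
\begin{proof}
  Lift $Z$ to the unit square, and let $B$ be the closed disc of radius $r$
  about some $y\in Z$.  By the implicit function theorem, $p$ is Lipschitz on
  $[0,j]\times B$.  Along a segment in this convex set,
  $\dot u_0\dot t=\dot v\dot t$ almost everywhere: we have $u_0=v$ where $t>0$,
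  and $\dot t=0$ almost everywhere on $\{t=0\}$.  For the segment from $(j,y)$
  to $(v',y')$, parametrized by $[0,1]$, we therefore get
  \begin{equation} \label{eq:swap}
    (j-v')(t-t')+\langle y-y',w-w'\rangle=\int_0^1\langle du(\dot p),\dot p\rangle\geq0,
  \end{equation}
  where $t,w$ and $t',w'$ are the values at $p(j,y)$ and $p(v',y')$.

  If $w\neq0$, take $v'=0$ and $y'=y+rw/\lvert w\rvert$.  Then $t'=0$, and
  $w'=O(s)$ by \eqref{eq:start}, so \eqref{eq:swap} gives
  $\lvert w\rvert=O(J^2/r)$.

  Next take $v'=j$, and let $y'$ be another point of $Z\cap B$.  The path $p$
  starts at height at least $2$, and its speed is at least
  $\lvert y-y'\rvert\geq2/L$.  On its initial arc of length $2/L$ the height is
  at least $1$.  By \eqref{eq:mono}, this arc contributes at least
  $\frac L2\cdot\lvert y-y'\rvert\cdot\frac2L$ to the integral.  Hence
  $\lvert w-w'\rvert\geq1$.

  So the points of $Z$ in any square of diameter $r$ give $1$-separated values
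  of $w$ in a disc of radius $O(J^2/r)$.  There are $O(J^4r^{-2})$ of them, and
  $O(r^{-2})$ such squares cover the unit square.
\end{proof}

\begin{lem} \label{lem:discs}
  The points of $T^2$ which are not $J$-good are covered by finitely many
  closed discs whose radii $\rho_i$ satisfy $\sum_i\sqrt{\rho_i}\leq10^{-3}$.
\end{lem}
\begin{proof}
  Put $r_{-1}=1/(C'J^4)$ for a large absolute constant $C'$, and
  $r_j=r_{j-1}^{12}$.  If $c_0$ is small in terms of $C_0$, then
  $12^{J+1}\log(C'J^4)\leq\log(L/2)$, which says that $r_J\geq2/L$.

  Starting with $E_{-1}=\emptyset$, we define closed sets $E_j$ containing all
  points which are not $j$-good.  Among those points which are not $j$-good and
  are farther than $r_{j-1}$ from $E_{j-1}$, choose a maximal $r_j$-separated
  set $Z_j$.  Let $E_j$ be the union of the closed $r_{j-1}$-neighborhood of
  $E_{j-1}$ and the closed $r_j$-neighborhood of $Z_j$.  By Lemma
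  \ref{lem:count}, $\lvert Z_j\rvert\leq r_{j-1}^{-5}$.  The set $E_J$ is
  covered by the discs of radius $3r_j$ about the points of $Z_j$, for
  $0\leq j\leq J$, and
  \[\sum_{j=0}^J\lvert Z_j\rvert\sqrt{3r_j}\leq\sqrt3\sum_{j=0}^Jr_{j-1}\leq10^{-3}.\qedhere\]
\end{proof}

\subsection{Finding a new torus}
\begin{proof}[Proof of Proposition \ref{prop:improve}]
  Call a coordinate circle of $T^2$ \emph{free} if it misses the discs of Lemma
  \ref{lem:discs}.  In each of the two directions, the free circles have
  measure at least $0.99$.  Perpendicular circles meet, so all free circles lie
  in a single component $\Omega$ of the complement of the discs.

  Consider the set of $y\in\Omega$ for which $S^1\times\{y\}$ lies in $G$ and
  is standard.  It is open, and it is nonempty by (b).  For $y$ in this set,
  $u_0(1,y)=u_0(0,y)+s<J$, so $t(J,y)>1$.  By \eqref{eq:low} the whole circle
  has height less than $3$.  A limit of such circles therefore still lies in
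  $G$, and is standard.  Thus the set is also closed in $\Omega$, and equals
  $\Omega$.  We conclude that $h<3$ on $S^1\times\Omega$, and that our lift of
  $u-sx$ descends to this set.  Write $(e_1,e_2)=w-sy$ for its last two
  components.

  Each free circle now gives a standard $2$-torus in $\{h<3\}$.  By
  \eqref{eq:tangent} and \eqref{eq:start},
  \begin{equation} \label{eq:free}
    e_1=O(s)\text{ over free circles }\{y_2=a\},\qquad
    e_2=O(s)\text{ over free circles }\{y_1=b\}.
  \end{equation}
  The tori $\{y_1=b\}$ give condition (b) of $\mathrm P(3,C_0s)$ for the
  $y_2$-direction.  For condition (a), we must bound the normal component $e_2$
  on the whole of some torus $\{y_2=a\}$.

  Choose $a$ at distance greater than $\sqrt{\rho_i}$ from the $y_2$-coordinate
  of the center of the $i$th disc, for every $i$.  The circle $\{y_2=a\}$ is
  free.  Given $b_0$, consider the segments in $\RR^2$ from $(b_0,a)$ to
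  $(b,a+1)$, for $b\in[b_0,b_0+1]$.  At most two lifts of the $i$th disc meet
  them.  On each lift $\lvert y_2-a\rvert\geq\sqrt{\rho_i}/2$, so it blocks a
  set of values of $b$ of measure at most $6\sqrt{\rho_i}$.  The same holds for
  the segments to $(b,a-1)$.  We can therefore choose $b$ so that $\{y_1=b\}$
  is free and both segments lie over $\Omega$.

  Fix $t$, and let $x=(t,b_0,a)$ and $x^\pm=(t,b,a\pm1)$.  By \eqref{eq:mono},
  $\langle w(x^\pm)-w(x),(b-b_0,\pm1)\rangle\geq0$, and hence
  \[(b-b_0)\bigl(e_1(x^\pm)-e_1(x)\bigr)\pm\bigl(e_2(x^\pm)-e_2(x)\bigr)\geq-2s.\]
  By \eqref{eq:free}, all the terms other than $e_2(x)$ are $O(s)$.  The two
  signs together give $e_2(x)=O(s)$.  The implicit constant does not depend on
  $A$, so we may take $C_0$ to be any integer exceeding twice this constant,
  and then choose $c_0$ as in Lemma \ref{lem:discs}.
\end{proof}

\begin{thebibliography}{CDMW18}

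\bibitem[AA99]{AA}
G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to monotone functions in $\RR^n$}, Math. Z. \textbf{230} (1999), 259--316.

\bibitem[BGM24]{BGM}
A.~Berdnikov, L.~Guth, and F.~Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi \textbf{12} (2024), e2.

\bibitem[BM22]{scal}
A.~Berdnikov and F.~Manin, \emph{Scalable spaces}, Invent. Math. \textbf{229} (2022), 1055--1100.

\bibitem[BMW25]{BMW}
J.~Block, F.~Manin, and S.~Weinberger, \emph{Persistent homology of function spaces}, arXiv:2505.16907 (2025).

\bibitem[CDMW18]{CDMW}
G.~R. Chambers, D.~Dotterrer, F.~Manin, and S.~Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018), 1165--1203.

\bibitem[CMW18]{CMW}
G.~R. Chambers, F.~Manin, and S.~Weinberger, \emph{Quantitative nullhomotopy and rational homotopy type}, Geom. Funct. Anal. \textbf{28} (2018), 563--588.

\bibitem[FW13]{FW}
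S.~Ferry and S.~Weinberger, \emph{Quantitative algebraic topology and Lipschitz homotopy}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19246--19250.

\bibitem[Gro78]{GrHED}
M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem[Gro99]{GrQHT}
M.~Gromov, \emph{Quantitative homotopy theory}, Prospects in Mathematics (Princeton, NJ, 1996), Amer. Math. Soc., 1999, pp.~45--49.

\bibitem[Man19]{PCDF}
F.~Manin, \emph{Plato's cave and differential forms}, Geom. Topol. \textbf{23} (2019), 3141--3202.

\bibitem[NR13]{NR}
A.~Nabutovsky and R.~Rotman, \emph{Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. \textbf{23} (2013), 367--414.

\end{thebibliography}
\end{document}
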